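# Gain clamping and multistability in a photon condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze a trapped photon condensate above threshold when the pump spot is small. The dye is then clamped over nearly the whole condensate, yet the steady state is not unique, and the number of stable states grows as reabsorption becomes stronger. Let $\gamma$ be the ratio of reabsorption to cavity loss, $\epsilon$ the mode spacing and $\beta$ the inverse temperature. In a one-dimensional trap, we show that the highest mode $j$ able to hold a stable condensate is given asymptotically by $j/\gamma+\sqrt{2/\pi}\,\beta\epsilon j^{3/2}=1/8$. We also find the stability region in pump power in closed form. Up to $\gamma/16$ stable condensates, including the usual ground-mode one, coexist at a single pump power. In two dimensions we construct a number of coexisting condensates proportional to $\gamma$. The states persist under weak spontaneous emission and weak inter-mode coherence.

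## I. Introduction

Light in a dye-filled microcavity can thermalize by repeated absorption and emission, and then condense [1]. Experiments with small or displaced pump spots [2,3] showed that the spatial distribution of excited molecules matters for this process. Keeling and Kirton [4] derived equations for this distribution and for the photon modes. Their one-dimensional simulations linked condensation to clamping of the gain. Strong coupling to the dye flattened the gain and locked the chemical potential to the cavity cutoff, while weaker coupling gave hole burning and several condensed modes.

Later work mapped out this competition. Hesten, Nyman and Mintert [5] found a phase diagram with many multimode phases, and observed that a very narrow pump preserves single-mode condensation. Vlaho *et al.* [6] showed that a lasing excited mode can transfer enough excitation to the dye to make the ground mode condense. Vlaho and Eckardt [7] followed the approach to an equilibrium-like condensate under uniform pumping. These studies report one steady state for each set of parameters, and locate the transitions above the first threshold numerically. They suggest that good thermalization selects the ground mode.

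Laser physics offers a reason to question this for small spots. Unpumped gain material is a saturable absorber. A standing wave bleaches it everywhere except at the nodes, and the remaining loss grating protects that wave from its rivals [8,9]. Komarov [10] showed that the longitudinal mode of a solid-state laser can then depend on initial conditions. Multistability of Hermite–Gauss modes has also been seen in nanolaser simulations [11]. We take the protection mechanism from Refs. [8–10]. In a photon condensate it is opposed by two effects: the ground mode overlaps best with a central pump, and it is favored by the Boltzmann factor.

Here we solve this competition in the model of Ref. [4], with its harmonic trap and Gaussian pump, in the limit of strong reabsorption. We obtain matching necessary and sufficient conditions for stability in one dimension, and an exact leading-order count of the stable condensates. To our knowledge these results are new, as is multistability of this kind in a photon condensate. The main technical step is to bound the loss of every rival mode at once, using Gauss–Hermite quadrature on the nodes of the condensate.

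Section II introduces the model and its single-mode states. Section III finds which modes can condense and which of them coexist. Section IV completes the stability proof, and restores spontaneous emission and inter-mode coherence. Section V discusses the scope of the results. Two appendices contain the estimates used along the way.

## II. Model

### A. Rate equations

We set $\hbar=1$ and measure lengths in oscillator lengths. The modes $\psi_m$ are normalized Hermite functions in $d=1$, and products of two such functions in $d=2$. We write $w_m=\psi_m^2$ and $\langle u\rangle_m=\int w_m u$. In $d=1$ the frequencies are $\omega_m=\omega_c+m\epsilon$. In $d=2$ the two spacings may differ, and $\epsilon$ denotes the larger. The number of retained modes is finite but arbitrary. It always includes the ground mode and the condensate modes under discussion.

The photon numbers $n_m$ and the excited fraction $f(\mathbf r)$ obey [4]

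$$\partial_t n_m=\rho_0\big[E_mf_m(n_m+1)-A_m(1-f_m)n_m\big]-\kappa n_m,\tag{1}$$

$$\partial_t f=\Gamma_\uparrow(1-f)-\Gamma_\downarrow f+\sum_m w_m\big[A_mn_m(1-f)-E_m(n_m+1)f\big].\tag{2}$$

Here $f_m=\langle f\rangle_m$, $\rho_0$ is the dye density, $\kappa$ the cavity loss rate, $\Gamma_\uparrow(\mathbf r)$ the pump rate and $\Gamma_\downarrow$ the non-cavity decay rate. Absorption and emission satisfy the Kennard–Stepanov relation $A_m/E_m=e^{\beta(\omega_m-\omega_{\rm ZPL})}$, where $\omega_{\rm ZPL}$ is the zero-phonon line.

Let $S_m=A_m+E_m$. Our only further assumption on the dye is that, for a fixed constant $L$,

$$|\ln(S_m/S_0)|\le L\beta(\omega_m-\omega_c)\quad\text{whenever }\beta(\omega_m-\omega_c)\le2.$$

We define

$$\theta_m=\frac{A_m}{S_m},\quad k_m=\frac{\kappa}{\rho_0S_m},\quad R_m=\frac{\rho_0S_m}{\Gamma_\downarrow},\quad e_m=\frac{E_m}{\Gamma_\downarrow},\quad N_m=\frac{S_mn_m}{\Gamma_\downarrow}.$$

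The dye is transparent to mode $m$ at $f=\theta_m$, and $\theta_m$ increases with $\omega_m$. The thermalization parameter [5] is $\gamma=\rho_0A_0/\kappa=\theta_0/k_0$. The pump is a centered Gaussian of width $\sigma$ and strength $F$:

$$p\equiv\frac{\Gamma_\uparrow}{\Gamma_\downarrow}=\frac{\theta_0F}{(2\pi\sigma^2)^{d/2}}\,e^{-r^2/2\sigma^2}.$$

With time in units of $1/\Gamma_\downarrow$, the equations become

$$\dot N_m=R_m\,(g_mN_m+e_mf_m),\qquad g_m=f_m-\theta_m-k_m,\tag{3}$$

$$\dot f=p(1-f)-f-\sum_mw_m\big[N_m(f-\theta_m)+e_mf\big].\tag{4}$$

Spontaneous emission into the cavity enters only through $e_m$, which is at most $2\times10^{-5}$ for the steady-state parameters of Ref. [4]. It vanishes when $\rho_0\to\infty$ at fixed $\rho_0S_m$, the limit in which thresholds become sharp. We set $e_m=0$ until Sec. IV B.

### B. Single-mode condensates

A *condensate in mode $j$* is a steady state with $N_j=N>0$ and all other $N_m=0$. Equation (4) then gives

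$$f=\theta_j(1-h)+v,\qquad h=\frac1{1+Nw_j},\qquad v=\frac{p\,[1-\theta_j(1-h)]}{D},\tag{5}$$

where $D=1+p+Nw_j$. The function $h$ is the unbleached fraction of the absorber, and $v$ is the extra excitation supplied by the pump. The net gain of mode $m$ is

$$g_m=\langle v\rangle_m-\theta_j\langle h\rangle_m+\theta_j-\theta_m-k_m.\tag{6}$$

The value of $N$ is fixed by $g_j=0$, that is,

$$\langle v\rangle_j=k_j+\theta_j\langle h\rangle_j,\qquad \langle h\rangle_j=\frac BN,\qquad B=\int(1-h).\tag{7}$$

Thus $B$ is the size of the bleached region. These are the clamping conditions of Ref. [5], rearranged.

We call a state *stable* if the linearization of Eqs. (3) and (4), with $f$ bounded and continuous, has its spectrum in ${\rm Re}\,\lambda<0$. Small perturbations then decay exponentially. Each empty mode contributes the eigenvalue $R_mg_m$. The remaining spectrum in ${\rm Re}\,\lambda>-1$ is found by eliminating $\delta f$, and consists of the zeros of

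$$\chi(\lambda)=\lambda+R_j\Big\langle\frac{Nw_j}{\lambda+D}\,(v-\theta_jh)\Big\rangle_j.\tag{8}$$

A condensate is therefore stable exactly when $g_m<0$ for all $m\ne j$ and $\chi$ has no zero with ${\rm Re}\,\lambda\ge0$.

## III. Steady state

All asymptotic statements refer to sequences of parameter values. We write $a\simeq b$ for $a/b\to1$, $a\ll b$ for $a/b\to0$, and $a\asymp b$ when the ratio is bounded above and below. The letter $c$ without a subscript denotes a positive constant.

We first collect five properties of the one-dimensional modes, derived in Appendix A. Let $\nu_m=2m+1$, $\nu=\nu_j$, and

$$c_m=\psi_m(0)^2+\psi_m'(0)^2/\nu_m,\qquad z=Nc_j.$$

For even $j$, $z$ is the saturation parameter at the trap center. As $j\to\infty$:

**(H1)** $c_j\simeq\sqrt2/(\pi\sqrt j)$. For all $m$, $w_m\le\pi^{-1/2}$ and $|\psi_m'|^2\le\nu_mc_m$. For $x^2<\nu_m$, $w_m\le\nu_mc_m/(\nu_m-x^2)$.

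**(H2)** For every $m$, the set where $w_j\le8c_j$ carries at least a fixed fraction of the weight of $w_m$.

**(H3)** If $z\to\infty$, then $\langle h\rangle_0\le(1+o(1))z^{-1/2}+e^{-\sqrt\nu}$ and $B\ge(1-o(1))\sqrt{8j}$.

**(H4)** For $|x|\ge X\equiv(\nu+\sqrt j)^{1/2}$, we have $w_j\le\exp[-cj^{1/4}(1+|x|-X)]$. Hence $B\simeq\sqrt{8j}$ if $z\to\infty$ and $z\le j^3$.

**(H5)** If $z\to\infty$ and $z\le j^3$, then uniformly in $m$, with an absolute constant $c$,

$$\langle h\rangle_m\ge c\,[\max(z,j)]^{-1/2}\quad(m\ne j),$$

$$\langle h\rangle_m\ge(1-o(1))\Big(1-\frac{\nu_m}{2\nu}\Big)z^{-1/2}\quad(m<j).$$

These express the protection mechanism. The condensate sees an unbleached fraction of order $1/z$. Every other mode has weight on its nodes or beyond its edge, and sees the much larger fraction $z^{-1/2}$ when $z\gtrsim j$.

### A. Highest mode that can condense

We begin with a bound that holds at every pump power.

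**Result 1.** *Let $d=1$, $\gamma\ge1$, $\theta_0\to0$ and $\sigma\to0$. If mode $j\to\infty$ holds a stable condensate, then*

$$\limsup\Big[\frac j\gamma+\sqrt{\frac2\pi}\,\beta\epsilon\,j^{3/2}\Big]\le\frac18.\tag{9}$$

*If in addition $j$ is odd and $\sigma^2j\to0$, then $j/\gamma\to0$.*

To prove this we use only $g_0<0$. This is the channel by which an excited mode triggers ground-mode condensation in Ref. [6]. Put $V=\langle v\rangle_0$. Then $g_0<0$ implies

$$V+\theta_j(1-\langle h\rangle_0)<\theta_0+k_0\le2\theta_0.\tag{10}$$

Appendix B proves the following comparison of pump gains. Suppose $\xi\le1$, $w_j\le u$ for $|x|\le\xi$, and $w_j\le u(1+x^2/\xi^2)$ everywhere. Let $a=\max\{1-\theta_j,\,(1+Nu)^{-1}\}$. If $\sigma\ll\xi$ and $V/a\ll\xi$, then

$$V\ge(1-o(1))\,\frac{a}{\sqrt\pi\,u}\,\langle v\rangle_j.\tag{11}$$

We take $\xi=1$ and $u=\nu c_j/(\nu-1)\simeq c_j$. The required bounds on $w_j$ follow from (H1): we use the last inequality there for $x^2\le\nu-1$, and $w_j\le\pi^{-1/2}$ beyond.

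Suppose $z$ stays bounded along a subsequence. Then $a\ge c$, and $\langle h\rangle_j\ge c$ by (H2). Equations (7) and (11) give $V\ge c\sqrt j\,\theta_j$, which contradicts Eq. (10). Hence $z\to\infty$.

Now (H3) gives $\langle h\rangle_0\to0$, so Eq. (10) gives $\theta_j\le(2+o(1))\theta_0$. It follows that $a\to1$, $\beta\epsilon j\le1$ and $k_j\asymp k_0$. Also by (H3), $\langle h\rangle_j\ge(1-o(1))\,4/(\pi z)$. Equation (11) therefore becomes

$$V\ge(1-o(1))\sqrt{\frac{\pi j}2}\Big(k_j+\frac{4\theta_j}{\pi z}\Big).$$

In particular $k_0\ll V$, and the condition $g_0<0$ yields

$$(1-o(1))\sqrt{\frac{\pi j}2}\Big(\frac{k_j}{\theta_j}+\frac4{\pi z}\Big)+1-\frac{\theta_0}{\theta_j}\le(1+o(1))z^{-1/2}+e^{-\sqrt\nu}.\tag{12}$$

The right side tends to zero, so $\theta_j\simeq\theta_0$. Consequently $1-\theta_0/\theta_j\simeq\beta\epsilon j$ and $k_j/\theta_j\simeq1/\gamma$. For any $A>0$ we have $z^{-1/2}-A/z\le1/(4A)$. Taking $A\simeq\sqrt{8j/\pi}$ gives

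$$\frac1\gamma\sqrt{\frac{\pi j}2}+\beta\epsilon j\le\frac{1+o(1)}4\sqrt{\frac\pi{8j}},$$

which is Eq. (9). Equation (12) also shows that $z\ge cj$, and hence that $V=O(\theta_0j^{-1/2})$.

For odd $j$, (H1) gives $w_j\le\nu c_jx^2$. If $\sigma^2j\to0$, we may apply Eq. (11) again with $\xi^2=\eta/\nu$ and $u=\eta c_j$, for any fixed $\eta\in(0,1)$. This multiplies the first term of Eq. (12) by $1/\eta$, and gives $\limsup j/\gamma\le\eta^2/8$. Since $\eta$ is arbitrary, $j/\gamma\to0$.

### B. Coexisting condensates

We next show that Eq. (9) is sharp. Consider the regime

$$\begin{gathered}\gamma\to\infty,\qquad \beta\epsilon\,\gamma^{1/2+1/d}\to b,\qquad F/\sqrt\gamma\to P,\\ \theta_0\ll\sigma^d\sqrt\gamma\ll(\ln\gamma)^{-d/2},\qquad \kappa\ll\gamma\Gamma_\downarrow,\end{gathered}\tag{13}$$

with finite $b\ge0$ and $P>0$. The upper bound on $\sigma$ keeps the pump off the nodes. The lower bound prevents the pump from saturating the dye in the spot. The two are compatible when the cutoff lies far enough below the zero-phonon line.

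**Result 2.** *In the regime (13), the ground mode holds a stable condensate, for $d=1$ and $d=2$. For $d=1$, let $j$ be even with $j/\gamma\to y>0$, and define*

$$\zeta=\frac{\sqrt2}{\pi}\,\frac{P-\sqrt{8y}}{\sqrt y}.$$

*For large $\gamma$, mode $j$ holds a stable condensate if $\zeta>0$ and*

$$\frac{P}{\sqrt\pi\,\zeta}+by<\frac1{\sqrt\zeta}.\tag{14}$$

*It holds none if $\zeta\le0$, or if the opposite strict inequality holds.*

We find the states and their gains $g_m$ here. The condition on $\chi$ is checked for all of them in Sec. IV A.

*Common estimates.* Let $d=1$ or $2$, let the indices of $j$ be even and $O(\gamma^{1/d})$, and let $N\asymp\gamma^{3/2}$. In $d=2$ we put $c_j=c_{j_1}c_{j_2}$. Then $\theta_j\simeq\theta_0$, $k_j\simeq\theta_0/\gamma$ and $z\ge c\gamma$.

Call the region $r^2\le10\sigma^2\ln\gamma$ the spot. At most a fraction $\gamma^{-5}$ of the pump lies outside it. On the spot, Eq. (13) gives $w_j\simeq c_j$ and $p\ll\gamma$, so that $v\simeq p/z$. In particular $\langle v\rangle_j\simeq\theta_0F/N$, and Eq. (7) becomes

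$$(1+o(1))F=N/\gamma+B.\tag{15}$$

Let $W_m$ be the maximum of $w_m$ on the spot. By (H1), $W_m\le\pi^{-d/2}$, and $W_m\to0$ when an index of $m$ diverges. For every $m$,

$$\langle v\rangle_m\le(1+o(1))\,\theta_0FW_m/z+O(\theta_0\gamma^{-4}).\tag{16}$$

The Kennard–Stepanov relation gives $\theta_j-\theta_m\le\theta_j\beta(\omega_j-\omega_m)_+$, where the subscript denotes the positive part. Dropping $-k_m$ from Eq. (6), we obtain

$$\frac{g_m}{\theta_j}\le(1+o(1))\frac{FW_m}z-\langle h\rangle_m+\beta(\omega_j-\omega_m)_++O(\gamma^{-4}).\tag{17}$$

To control all $m$ at once, we choose the $m\neq j$ with the largest $g_m$ for each $\gamma$, and pass to subsequences.

*Ground mode.* Here $B=O(\ln\gamma)$, so by continuity Eq. (15) has a root $N\simeq\gamma F$. Equations (6) and (16) give

$$g_m\le k_0\big[(1+o(1))W_m/c_0+o(1)\big]-(k_m+\theta_m-\theta_0).$$

For fixed $m\ne0$ we have $k_m\simeq k_0$, while $W_m/c_0\to w_m(0)/w_0(0)\le1/2$. For diverging $m$ we have $W_m\to0$, while $k_m+\theta_m-\theta_0\ge e^{-2L}k_0$. The last bound comes from $k_m$ within $2/\beta$ of the cutoff, and from $\theta_m-\theta_0\ge\theta_0$ beyond that range. In both cases $g_m<0$.

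*Excited modes in $d=1$.* By (H4), $B\simeq\sqrt{8y\gamma}$. For $\zeta>0$, Eq. (15) therefore has a root with

$$N\simeq\gamma^{3/2}(P-\sqrt{8y}),\qquad z\simeq\zeta\gamma.\tag{18}$$

For $m<j$ with $m/j\to\alpha$, Eq. (17) and (H5) give

$$\frac{\sqrt\gamma\,g_m}{\theta_j}\le\frac{PW_m}\zeta+(1-\alpha)by-\frac{1-\alpha/2}{\sqrt\zeta}+o(1).$$

If $\alpha=0$, this is negative by Eq. (14), since $W_m\le\pi^{-1/2}$. If $\alpha>0$, then $W_m\to0$. Since Eq. (14) implies $by<\zeta^{-1/2}$, the right side is then at most $-\alpha/(2\sqrt\zeta)+o(1)$.

For $m>j$, we have $W_m\to0$, the energy term in Eq. (17) is absent, and $\sqrt\gamma\,\langle h\rangle_m\ge c$ by (H5). Thus every rival has $g_m<0$.

*Converse.* Any stable condensate has $z\ge cj$, by Sec. III A. It also has $N=O(\gamma^{3/2})$, because $k_j\le\langle v\rangle_j\le\theta_0F/N$. So $N\asymp\gamma^{3/2}$ and Eq. (15) applies, which forces $\zeta>0$ and Eq. (18). Now $\langle v\rangle_0\simeq\theta_0F/(\sqrt\pi z)$, and (H3) gives

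$$\frac{\sqrt\gamma\,g_0}{\theta_0}\ge\frac P{\sqrt\pi\,\zeta}+by-\frac1{\sqrt\zeta}-o(1).$$

This is positive if Eq. (14) is strictly reversed, so no stable condensate exists in that case.

Result 2 has three consequences in $d=1$.

1. **The bound (9) is attained.** Choose $P=\sqrt{8y}\,(1+8y)$, so that $\zeta=32y/\pi$. Equation (14) then reads $y+\sqrt{2/\pi}\,b\,y^{3/2}<1/8$.

2. **The count is exact.** For $b=0$ and $P=2$, Eq. (14) reduces to $y<1/8$. All these even modes are stable at the same power. Result 1 excludes the higher modes, and all but $o(\gamma)$ of the odd ones. The number of modes holding a stable condensate is therefore
$$(1+o(1))\,\gamma/16,$$
and no other pump power gives more at leading order.

3. **Temperature sets the ultimate limit.** Under the hypotheses of Result 1, $j\le(1+o(1))(\pi/128)^{1/3}(\beta\epsilon)^{-2/3}$, however small the cavity loss. For $b=P=1$, Eq. (14) holds for all small $y$. The largest number of coexisting condensates under a small central spot is thus of order $(k_BT/\epsilon)^{2/3}$.

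### C. Two dimensions

The same estimates apply to a two-dimensional trap.

**Result 3.** *There is an absolute constant $P_*>0$ with the following property. In the regime (13) with $d=2$ and $P(1+b)\le P_*$, set $J=F/40$. For large $\gamma$, every mode whose two indices are even and lie in $[J,2J]$ holds a stable condensate.*

This gives about $P^2\gamma/6400$ coexisting condensates, in addition to the ground-mode one. Taking $b=1$ gives a number of order $k_BT/\epsilon$.

Applying (H4) along each axis gives $B\le(16+o(1))J<F/2$. Equation (15) then has a root with $\gamma F/2\le N\le2\gamma F$. By (H1), this root has $2\gamma\le z\le17\gamma$.

Let $m\ne j$, and suppose without loss of generality that $m_2\ne j_2$. By (H2), the set where $w_{j_1}(x_1)\le8c_{j_1}$ carries a fixed fraction of the weight of $w_{m_1}$. On this set,

$$h\ge\big[1+8z\,w_{j_2}(x_2)/c_{j_2}\big]^{-1}.$$

We integrate over $x_2$ using (H5), with $8z$ in place of $z$. This gives $\langle h\rangle_m\ge c\gamma^{-1/2}$, with an absolute constant $c$. Since $\omega_j-\omega_m\le4J\epsilon$, Eq. (17) becomes

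$$\frac{\sqrt\gamma\,g_m}{\theta_j}\le\frac P{2\pi}+\frac{Pb}{10}-c+o(1).$$

This is negative when $P_*$ is small enough.

## IV. Dynamics

### A. Stability of the condensed mode

A saturable absorber can make a laser pulse spontaneously, so suppressing the rivals is not enough. We now show that $\chi$ has no unstable zero for any of the states constructed above.

Suppose $\chi(\lambda)=0$ with ${\rm Re}\,\lambda\ge0$. Then $|Nw_j/(\lambda+D)|\le1$. In all our states $\langle v\rangle_j=O(k_j)$, so Eqs. (7) and (8) give

$$|\lambda|\le R_j\big(\langle v\rangle_j+\theta_j\langle h\rangle_j\big)=O(R_jk_j)=O(\kappa/\Gamma_\downarrow)\ll\gamma.$$

On the spot, $Nw_j\ge c\gamma$ and $p\ll\gamma$, so $Nw_j/(\lambda+D)=1+o(1)$ there. The spot supplies all but a vanishing fraction of $\langle v\rangle_j$. Hence

$${\rm Re}\,\chi(\lambda)\ge R_j\big[(1-o(1))\langle v\rangle_j-\theta_j\langle h\rangle_j\big]=(1-o(1))R_jk_j>0,$$

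which is a contradiction. This completes the proofs of Results 2 and 3.

### B. Spontaneous emission and inter-mode coherence

We now fix one parameter set, with its finite collection of stable condensates, and restore the omitted terms.

*Spontaneous emission.* Equations (3) and (4) depend smoothly on $e_m$, and their linearization at a stable state is invertible. By the implicit function theorem, each condensate continues to a nearby steady state for small $e_m>0$. This state is stable, because the spectrum of a bounded operator is upper semicontinuous.

The populations satisfy $N_m=-e_mf_m/g_m$. They are all positive, and all the $g_m$, now including $g_j$, are negative. As $\rho_0\to\infty$ at fixed $\rho_0S_m$, the photon number $n_j$ diverges and all other $n_m$ stay bounded. So for a sufficiently dense dye, all the condensates coexist in the full rate equations (1) and (2).

*Coherence.* The fully coherent model of Ref. [4] evolves the photon correlation matrix $\mathbf n$ according to

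$$\partial_t\mathbf n=\mathbf L\mathbf n+\rho_0\mathbf f\mathbf K_-+{\rm H.c.},$$

$$\mathbf L=i\boldsymbol\omega-\frac\kappa2+\rho_0\mathbf f\mathbf K_-+\rho_0(\mathbf f-1)\mathbf K_+^\dagger.$$

Here $\mathbf f_{mm'}=\int\psi_mf\psi_{m'}$, and $\boldsymbol\omega$ and $\mathbf K_\pm$ are diagonal, with $2{\rm Re}\,\mathbf K_-={\rm diag}(E_m)$ and $2{\rm Re}\,\mathbf K_+={\rm diag}(A_m)$. We have normalized the loss term to match Eq. (1). The rates in the dye equation are affine in $\mathbf n$, and reduce to those of Eq. (2) when $\mathbf n$ is diagonal.

Assume that the mode frequencies are distinct. This is automatic in $d=1$, and requires an anisotropy in $d=2$. Multiply all pump, loss and dye rates by a common factor $s$, which leaves the dimensionless parameters above unchanged. On the slow time scale, the equations for $\mathbf x=(\mathbf n,f)$ are

$$\dot{\mathbf x}=i\Omega\mathbf x/s+\mathcal F(\mathbf x).$$

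The operator $\Omega$ multiplies $\mathbf n_{mm'}$ by $\omega_m-\omega_{m'}$, and annihilates $f$.

Multiply the off-diagonal steady-state equations by $s$. At $s=0$ they force the coherences to vanish, and the remaining equations are the rate equations. The Jacobian is block triangular and invertible. Each stable state therefore continues to small $s$, with coherences $O(s)$ and with $\mathbf n$ positive definite.

Every spectral point of the linearization lies within $O(1)$ of $i\omega/s$, for some eigenvalue $\omega$ of $\Omega$. We eliminate the other eigenspaces of $\Omega$, on which the resolvent is $O(s)$. As $s\to0$, the limit points of $\lambda-i\omega/s$ then belong to the spectrum of the block of $\mathcal F'$ on the eigenspace $\omega$.

For $\omega=0$, this block is the stable linearization of the rate equations. For $\omega\ne0$, it is diagonal, because changing just one index of $\mathbf n_{mm'}$ changes its frequency. Its entries have real parts $(R_mg_m+R_{m'}g_{m'})/2<0$. The states thus remain stable in the coherent model when the rates are small enough compared with the mode splittings.

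## V. Discussion and conclusions

We have shown that gain clamping does not determine which mode condenses. Under a small pump spot, a condensate in mode $j$ clamps most of the dye it illuminates near $f=\theta_j$. The local chemical potential is then locked to $\omega_j$, above the cutoff. The ground mode nevertheless stays below threshold, because of the thin absorbing layers at the nodes. Equations (9) and (14) say exactly when these layers suffice in one dimension.

Stronger reabsorption permits more such states, until the Boltzmann factor limits their number. The ordinary ground-mode condensate is stable at the same parameters, so the outcome depends on history. This answers the question raised in Ref. [4], of using hole burning to control the condensate profile, in a new way: one fixed pump supports many profiles.

Our formulas are asymptotic, but they indicate where to look. At room temperature with $\epsilon/2\pi=40$ GHz, one has $\beta\epsilon\approx0.0064$. Extrapolating Eq. (9) to small $j$ admits $j=2$ for $\gamma=25$, the value quoted for experiments in Ref. [7], and $j=2,4$ for $\gamma=100$. This extrapolation is an estimate and is not covered by the proofs. The spot would have to lie well inside the first node, which for $j=2$ is at $0.71$ oscillator lengths.

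Several questions remain open. We have counted single-mode states, and have not excluded additional multimode or time-dependent attractors. In two dimensions we have only a lower bound on the count, and the coherent result does not cover an exactly isotropic trap. The arguments of Sec. IV B do not give explicit tolerances. Finally, fluctuations beyond the semiclassical equations should cause switching between the states, and the rates of this switching remain to be calculated.

## Appendix A: Estimates for the trap modes

**Envelope and (H1).** The modes obey $\psi_m''=-(\nu_m-x^2)\psi_m$. We use the classical Sonin function [12],

$$G_m=(\nu_m-x^2)\psi_m^2+\psi_m'^2,\qquad G_m(0)=\nu_mc_m.$$

Differentiation gives $G_m'=-2xw_m$. It also shows that $G_m/(\nu_m-x^2)$ increases with $|x|$ for $x^2<\nu_m$. In this range,

$$G_m(0)\Big(1-\frac{x^2}{\nu_m}\Big)\le G_m(x)=\int_{|x'|>|x|}|x'|\,w_m\,dx'\le G_m(0).\tag{A1}$$

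This gives the last two bounds in (H1), since $|\psi_m'|$ decreases beyond the turning points. The bound $w_m\le\pi^{-1/2}$ is Indritz's inequality [13].

For even $m$, $c_m=\pi^{-1/2}2^{-m}\binom m{m/2}$. For odd $m$, $\nu_mc_m=2m\,c_{m-1}$. Stirling's formula gives $c_m\simeq2/(\pi\sqrt{\nu_m})$, which completes (H1). Below we write $G=G_j$.

**(H3).** Write $\psi_j=r\cos\phi$ and $\psi_j'=-r\sqrt{\nu-x^2}\,\sin\phi$. Then $r^2\ge c_j$ by Eq. (A1), and

$$\phi'=\sqrt{\nu-x^2}+\frac{x\sin\phi\cos\phi}{\nu-x^2},\qquad h\le\frac1{1+z\cos^2\phi}.$$

The last expression has mean $(1+z)^{-1/2}$ over a period of $\phi$.

For $|x|\le\nu^{1/4}$ we have $\phi'\simeq\sqrt\nu$, and $w_0$ changes by a factor $1+o(1)$ over each period. The weight of $w_0$ outside this interval is at most $e^{-\sqrt\nu}$. This proves the bound on $\langle h\rangle_0$.

For $|x|\le(1-\eta)\sqrt\nu$, with $\eta$ fixed, we have $\phi'\asymp\sqrt\nu$. The mean of $h$ on this interval is therefore $O(z^{-1/2})$. Hence $B\ge(2-2\eta-o(1))\sqrt\nu$, and we let $\eta\to0$.

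**(H4).** Let $x_0^2=\nu+\sqrt j/2$. For $x\ge x_0$, comparison with a constant potential gives

$$|\psi_j(x)|\le|\psi_j(x_0)|\,e^{-(x_0^2-\nu)^{1/2}(x-x_0)}.$$

Since $X-x_0\ge c$, the stated decay follows. For $z\le j^3$ we then have $B\le2X+N\int_{|x|>X}w_j=2X+o(1)$. Together with (H3), this gives $B\simeq\sqrt{8j}$.

**Weight beyond the edge, and (H2).** Let $m>j+\sqrt j$, so that $1-X^2/\nu_m\ge cj^{-1/2}$. By Eq. (A1),

$$\int_{|x|>X}|x|\,w_m\ge c\sqrt{\nu_m}\,(1-X^2/\nu_m),$$

and the right side is bounded below by a constant. By (H4) applied to mode $m$, the range $x^2>2\nu_m$ contributes only $o(1)$. Hence

$$\int_{|x|>X}w_m\ge c\,(1-X^2/\nu_m).\tag{A2}$$

For $\nu_m>3\nu/2$ this proves (H2), since $w_j\le8c_j$ beyond $X$. For $\nu_m\le3\nu/2$, we use $\langle x^2\rangle_m=\nu_m/2$. Markov's inequality places weight at least $1/7$ in the region $x^2\le7\nu/8$, where $w_j\le8c_j$ by (H1).

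**(H5).** For $m>j+\sqrt j$, (H4) gives $h\simeq1$ beyond $X$. Equation (A2) then gives $\langle h\rangle_m\ge cj^{-1/2}$.

Now let $m\le j+\sqrt j$. Let $x_i$ be the zeros of $\psi_j$. They satisfy $x_i^2<\nu$ and are at least $\pi/\sqrt\nu$ apart, by Sturm comparison. The windows $|x-x_i|\le z^{-1/4}\nu^{-1/2}$ are therefore disjoint. By (H1),

$$h\ge\big[1+z\nu(x-x_i)^2\big]^{-1}.$$

The function $U(t)=w_m(x_i+t)+w_m(x_i-t)$ satisfies $U''\ge-2\nu_mU$ and $U'(0)=0$. Within a window it follows that $U(t)\ge U(0)\cos(\sqrt{2\nu_m}\,t)=(1-o(1))U(0)$. Integrating over the windows gives

$$\langle h\rangle_m\ge(1-o(1))\frac\pi{\sqrt{z\nu}}\sum_iw_m(x_i).\tag{A3}$$

Gauss–Hermite quadrature [12, §15.3] states that

$$\int Y=\sum_i\lambda_iY(x_i),\qquad\lambda_i=\frac2{\psi_j'(x_i)^2}=\frac2{G(x_i)},$$

whenever $Ye^{x^2}$ is a polynomial of degree at most $2j-1$. In Eq. (A3) we insert $1=\lambda_iG(x_i)/2$, and use Eq. (A1) together with $G(0)\simeq2\sqrt\nu/\pi$. This yields

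$$\langle h\rangle_m\ge(1-o(1))\,z^{-1/2}\,\Sigma_m,\qquad\Sigma_m=\sum_i\lambda_i\Big(1-\frac{x_i^2}\nu\Big)w_m(x_i).$$

For $m\le j-2$ the quadrature is exact, and $\Sigma_m=1-\nu_m/2\nu$. For $m=j-1$, the recurrence relation gives $x_i^2w_{j-1}(x_i)=\tfrac12(j-1)w_{j-2}(x_i)$, so $\Sigma_m\ge1-\nu_m/2\nu$. This proves (H5) for $m<j$.

It remains to treat $m=j+n$ with $1\le n\le\sqrt j$. Consider

$$Y=(\nu-x^2)\,\psi_{j+n}\,\psi_{j-n-2}.$$

Its integral vanishes by orthogonality, and its polynomial part has degree $2j$. The leading coefficient of the polynomial part of $\psi_l$ is $\pi^{-1/4}(2^l/l!)^{1/2}$. The top-degree term therefore cancels in $Y+Qw_j$, where

$$Q=\frac{j!}{2\sqrt{(j+n)!\,(j-n-2)!}}.$$

The quadrature is exact for $Y+Qw_j$, and $w_j(x_i)=0$. Hence $\sum_i\lambda_iY(x_i)=Q$.

We now apply the Cauchy–Schwarz inequality, using $\sum_i\lambda_iw_{j-n-2}(x_i)=1$ and $0<1-x_i^2/\nu\le1$:

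$$\Sigma_m\ge\frac{Q^2}{\nu^2}=\frac{(j-n)(j-n-1)}{4\nu^2}\prod_{l=1}^n\frac{j-n+l}{j+l}\ge\frac{1-o(1)}{16e}.$$

The last step uses the fact that the product is at least $(1-n/j)^n$. This completes (H5).

## Appendix B: Comparison of pump gains

To prove Eq. (11), let $q=p/(1+p+Nu)$, which decreases with $|x|$. The bracket in the definition of $v$ in Eq. (5) is at most $1$, and is at least $\max\{1-\theta_j,h\}$. The function $w\mapsto w/(1+p+Nw)$ is increasing. The assumed bounds on $w_j$ therefore give

$$w_jv\le u\Big(1+\frac{x^2}{\xi^2}\Big)q\quad\text{for all }x,\qquad v\ge aq\quad\text{for }|x|\le\xi.$$

Fix $t\in(0,1)$ and let $I=\int_{|x|\le t\xi}q$. Then

$$V\ge a\,\pi^{-1/2}e^{-t^2}I,\qquad I\ge2t\xi\,q(t\xi).$$

Since $V/a\ll\xi$, these inequalities imply $q(t\xi)\to0$. In particular $p(t\xi)\le1+Nu$ eventually. For $|x|\ge t\xi$ it follows that

$$q(x)\le2q(t\xi)\,\frac{p(x)}{p(t\xi)}\le2q(t\xi)\,e^{-(|x|-t\xi)^2/2\sigma^2}.$$

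The contribution of this range to $\int(1+x^2/\xi^2)q$ is $O(\sigma q(t\xi))$, which is $o(I)$ because $\sigma\ll\xi$. Therefore

$$\langle v\rangle_j\le u\,(1+t^2+o(1))\,I.$$

Combining this with the lower bound on $V$, and letting $t\to0$, gives Eq. (11).
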